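\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Driven Rydberg atoms with exact Wigner--Dyson level statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A hydrogenic manifold of $N=n^2$ states is studied in a weak
time-periodic electric field which is switched between three orthogonal
directions. The pulse durations within one period are drawn at random,
once and for all. If the period contains many more than $N\ln N$ pulses,
the local statistics of the quasi-energies are proved to converge, for
large $n$, to those of random matrices with broken time-reversal
symmetry. This holds for a single typical waveform and for the whole
manifold, with no regular component. Two symmetrized waveforms yield the
orthogonal and symplectic classes. The latter occurs for even $n$ and
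does not involve the spin of the electron.
\end{abstract}

\maketitle

Random matrix theory (RMT) is believed to describe the level
fluctuations of generic quantum systems with chaotic classical motion
\cite{bgs}. The relevant ensemble is selected by symmetry. A periodically
driven system should follow the circular unitary ensemble (CUE) if it has
no antiunitary symmetry, and the orthogonal (COE) or symplectic (CSE)
ensemble if it has one that squares to $+1$ or $-1$ \cite{dyson,haake}.
For many levels, these ensembles have the same local statistics as their
Gaussian counterparts, with repulsion exponents $\beta=2$, $1$ and $4$.
The evidence for this picture is mainly numerical, experimental or
semiclassical. Proofs reaching the scale of one level spacing exist for
matrices with independent entries \cite{ey}, while for dynamical models
they typically concern short times \cite{bkp} or smoothed spectra
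\cite{moy}. We know of no such proof for an atom.

The hydrogen (H) atom is a natural candidate, since weak fields mix the
$N=n^2$ states of a Rydberg manifold almost only among themselves. Sacha,
Zakrzewski and Delande showed that a static field combined with resonant,
elliptically polarized microwaves breaks all antiunitary symmetries of
this motion \cite{szd,szd2}. The spectra computed in \cite{szd} gave
$\beta=1.47$ and a chaotic fraction $0.94$. For nonresonant driving, Sacha
later fitted $\beta=2.05$ \cite{sacha}, and symplectic statistics were
found once the spin-orbit coupling was included \cite{gse}. All these
results are numerical, and the fits of \cite{szd,sacha} refer to selected
energy windows.

In this letter, we give a weak, uniform, periodic electric field for
which RMT statistics of the H atom can be {\it proved}. The result covers
correlation functions of every order, over the entire manifold, in all
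three symmetry classes. The symplectic class is obtained without electron
spin. The price is a more elaborate waveform than that of \cite{szd},
namely a long sequence of static pulses with randomly chosen durations.

Random control pulses are known to drive a controllable system towards
the uniform (Haar) distribution of unitary matrices \cite{banchi}, and
this has been observed numerically for a kicked top \cite{sieberer}. The
difficulty lies in the rate, since resolving single levels requires
moments whose order grows like $N$. Haah, Liu and Tan bounded this rate
for random Pauli rotations by means of Casimir operators \cite{hlt}. Rates
independent of both the order and the dimension have recently been
established for quantum circuits and for specially designed gate sets
\cite{baer,anshu}. These results do not apply to an atom, whose couplings
cannot be chosen. We use the idea of \cite{hlt} for the lowest moments,
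and then show that the fourth moment controls all others, up to a factor
$\ln N$.

We treat a nonrelativistic, spinless electron bound to a fixed nucleus. In
atomic units and in the dipole approximation,
\be
H=\frac{{\bf p}^2}{2}-\frac1r+F\,{\bf e}(t)\cdot{\bf r}.
\label{h}
\ee
The strength $F$ is constant, while the unit vector ${\bf e}(t)$ points
successively along $x$, $y$ and $z$. Three such pulses form a cycle, and
one period consists of $M$ cycles. Each of the $3M$ pulses lasts for a
time $t'+t''$. All these times are independent and uniformly distributed
in the intervals
\be
0\le t'\le\frac{16\,\theta_0}{3n^4F^2},\qquad
0\le t''\le\frac{4\pi}{3nF},
\label{times}
\ee
where $0<\theta_0\le2\pi$ is a parameter. The same waveform is repeated in
every period.

Inside the manifold, the angular momentum and the scaled Runge--Lenz
vector are ${\bf L}={\bf J}_1+{\bf J}_2$ and ${\bf A}={\bf J}_1-{\bf J}_2$.
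Here ${\bf J}_1$ and ${\bf J}_2$ are commuting spins of length $(n-1)/2$,
and ${\bf r}$ acts as $3n{\bf A}/2$ \cite{englefield,kruck}. For a field
along the axis $e$, the Stark levels are labeled by the integer
eigenvalues $\nu$ of $A_e$ and $m$ of $L_e$. To second order \cite{bethe},
\be
E=-\frac1{2n^2}+\frac{3nF}{2}\nu
-\frac{n^4F^2}{16}(17n^2+19-3\nu^2-9m^2).
\label{stark}
\ee
Up to an overall phase, a pulse therefore acts as
\be
u_e(\alpha,\theta)=e^{-i\alpha A_e-i\theta Q_e},\qquad Q_e=A_e^2+3L_e^2,
\label{pulse}
\ee
with $\alpha=3nF(t'+t'')/2$ and $\theta=3n^4F^2t'/16$. By
Eq.~(\ref{times}), $\alpha$ is uniform modulo $2\pi$ and independent of
$\theta$, which is uniform in $[0,\theta_0]$. We denote by $V$ the
time-ordered product of the $3M$ matrices (\ref{pulse}).

The error of this description can be bounded explicitly. Let $H_0$ and
$E_0$ be the field-free Hamiltonian and energy, $P$ the projector on the
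manifold, and $R=(H_0-E_0)^{-1}(1-P)$, so that $\|R\|=O(n^3)$. Let
${\cal S}_d$ be the span of the functions $r^ke^{-r/n}Y_{lm}$ with
$l\le k<d$. For $d=n+O(1)$, multiplication by $r$ or $z$ maps ${\cal S}_d$
into ${\cal S}_{d+1}$ with norm $O(n^2)$, by the recurrence relation of
the Laguerre polynomials. The operator $R$ also maps ${\cal S}_d$ into
${\cal S}_{d+1}$, because $r(H_0-E_0)$ is diagonal in the Sturmian basis
of these spaces and its kernel is the manifold.

Take the field along $z$ and a parabolic state $\psi_0$, and write
Eq.~(\ref{stark}) as $E=E_0+FE_1+F^2E_2$. The perturbative corrections to
the state are $\psi_1=\psi'-Rz\psi_0$ and $\psi_2=-R(z-E_1)\psi_1$. Here
$\psi'\perp\psi_0$ lies in the manifold, has the same $m$ as $\psi_0$, and
solves $(PzP-E_1)\psi'=(PzRz+E_2)\psi_0$. At fixed $m$ the eigenvalues of
$PzP$ are $3n$ apart, whence $\|\psi_1\|=O(n^6)$ and
$\|\psi_2\|=O(n^{11})$. For $\psi=\psi_0+F\psi_1+F^2\psi_2$ one has
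\be
(H-E)\psi=F^3[(z-E_1)\psi_2-E_2\psi_1]-F^4E_2\psi_2,
\ee
whose norm is $O(n^{13}F^3)$ when $n^5F\le1$. The Stark Hamiltonian is
essentially self-adjoint \cite{faris}, so that
\be
\|(e^{-iHt}-e^{-iEt})\psi_0\|\le2\|\psi-\psi_0\|+t\|(H-E)\psi\|.
\ee
This is $O(n^9F)$ for the durations (\ref{times}). The quadratic phase
accumulated during $t''$, omitted in Eq.~(\ref{pulse}), is only $O(n^5F)$.
Passing from $N$ basis states to the operator norm costs a factor $n$, and
the errors of successive pulses add. Applied to the manifold, the exact
propagator over one period thus differs from $V$ by $O(Mn^{10}F)$.

We define the quasi-energies of the manifold by projecting the exact
propagator with $P$ and taking the unitary factor of its polar
decomposition. The eigenvalues of two unitary matrices can be paired to
within the norm of their difference \cite{bhatia}. Hence the errors
vanish on the scale of the mean spacing $2\pi/N$ provided that
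\be
Mn^{12}F\to0.
\label{weak}
\ee
We assume this and work with the matrices (\ref{pulse}) from now on.

Our first waveform has the Floquet operator $U=V$, with no symmetry
imposed. For an antiunitary $\Theta$ with $\Theta^2=\pm1$ we also consider
\be
U=\Theta V^\dagger\Theta^{-1}V,
\label{sym}
\ee
which obeys $\Theta U\Theta^{-1}=U^\dagger$. If $V$ were Haar distributed,
$U=V$ would belong to the CUE, and Eq.~(\ref{sym}) would be Dyson's
definition of the COE or the CSE \cite{dyson}.

Two choices of $\Theta$ can be realized with the field alone. The first is
the usual time reversal $K$, for which $Ku_e^\dagger K=u_e$. In this case
Eq.~(\ref{sym}) describes the original pulses followed by the same pulses
in reverse order, and $\Theta^2=1$. The second choice is
\be
\Theta=ZIK,\qquad Z=e^{-i\pi J_{1y}},
\ee
where $I$ is the spatial inversion. The product $IK$ reverses both spins
and commutes with $Z$. Therefore
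\be
\Theta^2=Z^2=(-1)^{n-1}.
\label{kramers}
\ee
Now $U=ZV'Z^{-1}V$, where $V'$ consists of the original pulses in reverse
order and with the field inverted. The rotations $Z^{\pm1}$ are made of
short pulses ($t'=0$), because conjugation by $u_x(\pi/2,0)$ turns $A_y$
into $L_z$, and cyclically. Any pair of rotations of ${\bf J}_1$ and
${\bf J}_2$ about a common coordinate axis is generated by $A_e$ and
$L_e$, and so is a product of 4 pulses. The error estimate above applies
unchanged to both waveforms.

For even $n$, Eq.~(\ref{kramers}) makes every level of $U$ a Kramers
doublet of purely orbital origin. The mechanism is that of a kicked top
with half-integer spin \cite{scharf}, here supplied by the hidden symmetry
of the Coulomb problem. Spinless symplectic systems were previously
constructed from graphs and billiards with discrete symmetries
\cite{joyner,akila}.

Our central result holds for each of the three waveforms, for every
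$n\ge2$ and $M\ge1$, and for all integers $k_1,\dots,k_p$ with zero sum:
\be
\Big|\Big\langle\prod_i\Tr U^{k_i}\Big\rangle
-\Big\langle\prod_i\Tr U^{k_i}\Big\rangle_{\rm RMT}\Big|
\le 2^{3pN+\sum|k_i|}\,e^{-\gamma M}.
\label{main}
\ee
The first average is over the pulse durations and the second over the
corresponding circular ensemble of $N\times N$ matrices. The rate is
\be
\gamma=\frac{c\,\eta}{\ln N},\qquad
\eta=1-\frac{\sin^2(\theta_0/2)}{(\theta_0/2)^2},
\label{gamma}
\ee
with the absolute constant $c=5\times10^{-13}$. Note that $\eta=1$ for
$\theta_0=2\pi$.

To prove this, let $\rho$ be any nontrivial irreducible unitary
representation of $PU(N)$, the group of unitary matrices modulo phases. We
shall show in three steps that
\be
\|\langle\rho(V)\rangle\|\le e^{-\gamma M}.
\label{gap}
\ee
For Hermitian $X$, define $\hat X$ by $\rho(e^{-i\chi X})=e^{-i\chi\hat X}$.
If $X$ has eigenvalues $y=(y_1,\dots,y_N)$, those of $\hat X$ are
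$\mu\cdot y$. The weights $\mu$ are integer vectors with zero sum, and
their list, with multiplicities, is invariant under permutations of the
components. Let $X_i$ be a basis of traceless Hermitian matrices with
$\Tr X_iX_{i'}=\delta_{ii'}$. The Casimir operator $\sum_i\hat X_i^2$ is
the number
\be
C=\sum_i\lambda_i^2+\sum_{i<i'}(\lambda_i-\lambda_{i'})\ge2N,
\label{casimir}
\ee
where $\lambda$ is the highest weight. The inequality follows from
$\lambda_1\ge1$ and $\lambda_N\le-1$, which make the two sums at least $2$
and $2(N-1)$.

For fixed $e$, the pulses (\ref{pulse}) with arbitrary angles form a
torus. Let $\Pi_e$ project on the vectors invariant under it. For a unit
vector $v$ in the representation space, put
\be
D=\sum_{e=x,y,z}\|(1-\Pi_e)v\|^2,\qquad \delta(g)=\|\rho(g)v-v\|.
\ee
Our aim is a lower bound on $D$. Since
$\delta(gg')\le\delta(g)+\delta(g')$,
\be
\delta(g)\le2\ell\sqrt D
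\label{word}
\ee
whenever $g$ is a product of $\ell$ pulses. Such comparisons by short
products are standard for random walks \cite{dsc}, and the products need
not occur in the actual waveform. Next, let $G$ be a random Hermitian
matrix whose eigenvalues differ by integers. Let $h$ be the integer
outcome of measuring $\hat G$ in the state $v$. For $\chi$ uniform on the
circle,
\be
\langle\delta(e^{-i\chi G})^2\rangle=2\,{\rm Prob}(h\ne0).
\label{prob}
\ee
It is thus enough to find a $G$ which is generated by few pulses and for
which $h$ is often nonzero.

The {\it first step} deals with the small representations, by which we
mean those contained in the second or fourth tensor power of the adjoint
one. Using Euler angles, any $g\in SU(2)\times SU(2)$ is a product of 12
pulses. In the eigenbasis $|a,b\rangle$ of $J_{1z}$ and $J_{2z}$ one has
$Q_z=4(a^2+ab+b^2)$. A rotation of ${\bf J}_2$ by $\pi$ about $y$ changes
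it into $Q_z'=4(a^2-ab+b^2)$. Hence
$w=\exp(-i\theta_1Q_z-i\theta_2Q'_z)$ is a product of 10 pulses. We take
\be
G=g\,w\,J\,w^\dagger g^\dagger,
\ee
with $g$, $\theta_1$ and $\theta_2$ uniformly distributed, and with $J$
equal to $J_{1x}$ or $J_{2x}$ with probability $1/2$. Then $e^{-i\chi G}$
is a product of 48 pulses.

Write $G=\sum_ix_iX_i$ and consider the covariance matrix
$\langle x_ix_{i'}\rangle$. The operators on the manifold split into
multipoles $T_{l_1m_1}\otimes T_{l_2m_2}$ with $0\le l_1,l_2<n$, which we
normalize to unity. Different pairs $(l_1,l_2)$ give inequivalent
irreducible representations of $SU(2)\times SU(2)$, each of dimension less
than $4N$. If $\Lambda$ projects on one of them, Schur's lemma shows that
the covariance there is a multiple of the identity, with trace
$\langle\|\Lambda(wJw^\dagger)\|_2^2\rangle$. Here $\|\cdot\|_2$ is the
Hilbert--Schmidt norm.

Suppose that $l_1\ge1$ and $J=J_{1x}$. The raising and lowering parts of
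$J$ give orthogonal and equal contributions. The matrix element of $J_1^+$
from $|a,b\rangle$ to $|a+1,b\rangle$ has the squared modulus
$[N-(2a+1)^2]/4$. Conjugation by $w$ gives it the phase
$-4\theta_1(2a+1+b)-4\theta_2(2a+1-b)$. These pairs of integer frequencies
are all distinct, so the cross terms average to zero. As
$\sum_b|\langle b|T_{l_20}|b\rangle|^2=1$, we obtain
\be
\langle\|\Lambda(wJw^\dagger)\|_2^2\rangle
=\sum_a\frac{N-(2a+1)^2}{8}\,|\langle a+1|T_{l_11}|a\rangle|^2.
\label{multi}
\ee
Up to signs, the matrix elements of $T_{l_11}$ are the Clebsch--Gordan
coefficients which expand the hydrogenic state $|n,l_1,1\rangle$ in
parabolic states with $\nu=2a+1$. The mean of $(2a+1)^2$ in
Eq.~(\ref{multi}) is therefore the expectation value of $A_z^2$ in that
state. The operator $A_z$ changes $l$ by one, with \cite{englefield}
\be
|\langle n,l-1,1|A_z|n,l,1\rangle|^2
=\frac{(N-l^2)(l^2-1)}{4l^2-1}\le\frac N4 .
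\ee
So this mean is at most $N/2$, and the sum (\ref{multi}) is at least
$N/16$. The same holds for $l_2\ge1$ and $J=J_{2x}$.

All eigenvalues of the covariance are consequently at least
$\frac12(N/16)/(4N)=1/128$. This gives
$\langle h^2\rangle\ge C/128\ge N/64$. In a small representation
$|h|\le4(n-1)$, so that $h^2\le16N$ and ${\rm Prob}(h\ne0)\ge1/1024$.
Equations (\ref{word}) and (\ref{prob}) then yield $2/1024\le96^2D$, or
\be
D\ge2\times10^{-7}\qquad\mbox{(small representations)}.
\label{small}
\ee

The {\it second step} extends this bound to every $\rho$. We now take
$G=gJ_{1x}g^\dagger$ and first let $g$ be Haar distributed on $PU(N)$.
Since $\Tr J_{1x}^2=N(N-1)/12$ and $N\ge4$, isotropy gives
\be
\langle h^2\rangle_{\rm Haar}=\frac{CN}{12(N+1)}\ge\frac C{15}.
\label{second}
\ee
By Schur's lemma, $\langle h^4\rangle_{\rm Haar}=\overline{(\mu\cdot y)^4}$,
where the bar is the mean over the weights and $y$ is the spectrum of
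$J_{1x}$. The nonzero entries of $y$ come in pairs $\pm a$ with $0<a<n/2$.
Exchanging the two components of $\mu$ which belong to a pair leaves the
list of weights invariant. We may thus regard $\mu\cdot y$ as a sum of
terms $a(\mu_i-\mu_{i'})$ with independent random signs. The variance of
this sum is at most $N|\mu|^2/2$, and its fourth moment is at most three
times the squared variance. Hence
$\langle h^4\rangle_{\rm Haar}\le\frac34N^2\,\overline{|\mu|^4}$.

To bound $\overline{|\mu|^4}$, we compare with the matrix
$X=\sum_i\xi_iX_i$, where the $\xi_i$ are independent standard Gaussian
variables. Wick's theorem and the inequality
$\Tr(\hat X_i\hat X_{i'}\hat X_i\hat X_{i'})\le\Tr(\hat X_i^2\hat X_{i'}^2)$
show that the normalized trace of $\langle\hat X^4\rangle$ is at most
$3C^2$. On the other hand, let $y'$ be the spectrum of $X$. The mean of
$(\mu\cdot y')^2$ over the permutations of $\mu$ is
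$|\mu|^2|y'|^2/(N-1)$, and $\langle|y'|^2\rangle=N^2-1$. Applying the
Schwarz inequality to both averages, the same trace is at least
$(N+1)^2\,\overline{|\mu|^4}$. Therefore, in every representation,
\be
\langle h^4\rangle_{\rm Haar}\le\tfrac94C^2.
\label{fourth}
\ee

Let $g$ now be a product of $q=\lceil6\times10^7\ln N\rceil$ independent
pulses, each with a uniformly chosen axis and with both angles uniform on
the circle. Then $\langle\rho(g)\rangle=W^q$, where
$W=(\Pi_x+\Pi_y+\Pi_z)/3$ satisfies $0\le W\le1$ and $(v,(1-W)v)=D/3$. In
the small representations, Eq.~(\ref{small}) gives $\|W^q\|\le N^{-4}$.
The coordinates $x_i$ of $G$ transform in the adjoint representation, and
$|x|^2<N^2/12$. So for $s=2$ and $4$, the tensor
$\langle x^{\otimes s}\rangle$ differs from its Haar value by at most
$N^{-4}(N^2/12)^{s/2}$ in Euclidean norm.

In an arbitrary $\rho$, the moment $\langle h^s\rangle$ is the contraction
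of this tensor with $(v,\hat X_{i_1}\cdots\hat X_{i_s}v)$. The latter has
norm at most $C^{s/2}$, because
$\sum\|\hat X_{i_1}\cdots\hat X_{i_s}v\|^2=C^s$. The values (\ref{second})
and (\ref{fourth}) thus change by at most $C/192$ and $C^2/144$. The
Schwarz (Paley--Zygmund) inequality now gives
\be
{\rm Prob}(h\ne0)\ge\frac{\langle h^2\rangle^2}{\langle h^4\rangle}
\ge\frac{(1/17)^2}{9/4+1/144}>\frac1{700},
\ee
in which the Casimir has canceled. Moreover,
$\langle\delta(g)^2\rangle=2(v,(1-W^q)v)\le2qD/3$, and
$\delta(e^{-i\chi G})\le2\delta(g)+8\sqrt D$. Equation (\ref{prob})
implies $2/700\le(2\sqrt{2q/3}+8)^2D\le3qD$, and so
\be
D\ge D_0=\frac{1.5\times10^{-11}}{\ln N}
\qquad\mbox{(all $\rho$ and $v$)}.
\label{all}
\ee

The {\it third step} returns to the actual waveform. Let $B_e$ be the
average of $\rho(u_e)$ over the distribution fixed by Eq.~(\ref{times}).
It is diagonal in a common eigenbasis of $\hat A_e$ and $\hat Q_e$, whose
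eigenvalues are integers. It equals 1 on the range of $\Pi_e$. On the
complement its squared norm is at most $1-\eta$, because
$|\sin kx|\le|k\sin x|$ for integer $k$. Put $v_1=B_xv$, $v_2=B_yv_1$ and
$v_3=B_zv_2$. Let $\epsilon_1$, $\epsilon_2$ and $\epsilon_3$ be the norms
of $(1-\Pi_x)v$, $(1-\Pi_y)v_1$ and $(1-\Pi_z)v_2$. Then
$1-\|v_3\|^2\ge\eta\sum\epsilon_i^2$. The $i$th factor displaces its vector
by at most $2\epsilon_i$, so that
\be
D\le\epsilon_1^2+(2\epsilon_1+\epsilon_2)^2
+(2\epsilon_1+2\epsilon_2+\epsilon_3)^2\le15\sum_i\epsilon_i^2.
\ee
Thus $\|B_zB_yB_x\|^2\le1-\eta D_0/15$. Since
$\langle\rho(V)\rangle=(B_zB_yB_x)^M$, Eq.~(\ref{gap}) follows with
$\gamma=\eta D_0/30$, which is the value (\ref{gamma}).

It remains to pass from representations to traces. For $k\ge1$, Newton's
identities give
\be
\Tr U^k=\sum_{r=1}^{\min(k,N)}(-1)^{r-1}r\,
\Tr\big({\wedge}^rU\otimes{\rm Sym}^{k-r}U\big).
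\ee
The dimensions of these representations, weighted by $r$, add up to at
most $N2^N2^{N+k}\le2^{3N+k}$. Negative $k$ follow by complex conjugation,
and $k=0$ is trivial. As $\sum k_i=0$, the product in Eq.~(\ref{main}) is
a linear combination of traces $\Tr\sigma(U)$ in unitary representations
$\sigma$ of $PU(N)$. Their dimensions, weighted by the moduli of the
coefficients, add up to at most the prefactor in Eq.~(\ref{main}).

For $U=V$, Eq.~(\ref{gap}) shows that $\langle\Tr\sigma(U)\rangle$ differs
from its Haar value by at most $e^{-\gamma M}\dim\sigma$. For the
waveforms (\ref{sym}), note that $\sigma'(V)=\sigma(\Theta V\Theta^{-1})$
is again a representation. The quantity
$\Tr\sigma(U)=\Tr[\sigma'(V)^\dagger\sigma(V)]$ is the expectation value
of $\sigma'(V)^*\otimes\sigma(V)$ in a fixed vector of squared norm
$\dim\sigma$. The same bound therefore applies, and Eq.~(\ref{main}) is
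proved.

We can now read off the level statistics. For $U=V$, the form factor
$\langle|\Tr U^k|^2\rangle$ equals $\min(k,N)$ for $k\ge1$, with an error
of at most $2^{6N+2k}e^{-\gamma M}$. Suppose that $n\to\infty$ with
\be
\frac{\eta M}{N\ln N}\to\infty.
\label{long}
\ee
Both the ramp and the plateau are then reproduced, with exponential
accuracy, up to any fixed multiple of the Heisenberg time $k=N$.

More generally, let $\varphi_i$ be the eigenphases, continued
periodically, and let $S_f(\varphi)=\sum_if[N(\varphi_i-\varphi)/2\pi]$.
The correlation functions of a {\it single} spectrum are determined by
the averages
\be
Y=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
S_{f_1}(\varphi)\cdots S_{f_p}(\varphi).
\ee
Poisson summation gives
$S_f(\varphi)=N^{-1}\sum_k\tilde f(k/N)e^{-ik\varphi}\Tr U^k$. If the
Fourier transforms $\tilde f_i$ have compact support, both $Y$ and $Y^2$
are combinations of the products in Eq.~(\ref{main}) with $|k_i|=O(N)$.
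The moduli of their coefficients have a bounded sum. Hence
$\langle Y\rangle$ and $\langle Y^2\rangle$ differ from their RMT values
by at most $e^{O(N)-\gamma M}$, which tends to zero under the condition
(\ref{long}).

This convergence extends to continuous $f_i$ of compact support. Such a
function can be approximated by a band-limited one to within
$\varepsilon f_0$, for any $\varepsilon>0$, where $f_0$ is a fixed
positive band-limited function decaying as $1/x^2$. The resulting change
of $Y$ is $O(\varepsilon)$ in root mean square, since the moments involving
$f_0$ have just been shown to be bounded. Finally, in the circular
ensembles the variance of $Y$ vanishes for large $N$, because their
correlation functions factorize between distant groups of levels
\cite{mehta,pandey}. The same is then true for the atom.

We conclude that, under the conditions (\ref{weak}) and (\ref{long}), all
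local correlation functions of a single randomly drawn waveform converge
in probability to those of RMT. So do the spectral rigidity $\Delta_3$ on
any fixed interval and, by inclusion and exclusion \cite{mehta,katz}, the
nearest neighbor spacing distribution. For $U=V$ the limit is exactly the
unitary one, with $\beta=2$ and chaotic fraction 1. The waveform with
$\Theta=K$ gives $\beta=1$. The waveform with $\Theta=ZIK$ gives $\beta=1$
along odd $n$ and, counting each doublet once, $\beta=4$ along even $n$.

An admissible choice is $\theta_0=2\pi$, $M=\lceil N\ln^2N\rceil$ and
$F=n^{-15}$. The matrix $V$ then depends on far fewer than $N^2$ random
numbers. It is confined to a set of zero Haar measure, although its levels
fluctuate like those of a Haar matrix. One may also keep $n\theta_0$ fixed.
Each pulse then twists the two spins by finite angles, and has a classical
limit acting on the Kepler ellipses. In that regime $\eta\propto1/N$, and
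the conclusion holds for $M\gg N^2\ln N$. No assumption on classical
ergodicity is needed in either case.

Our result is an asymptotic statement about the Hamiltonian (\ref{h}). It
does not prove RMT statistics for the microwave field of \cite{szd}, nor
for any waveform with a bounded number of pulses. The constant $c$ and the
condition (\ref{weak}) have not been optimized. Taken literally, they
require periods far longer than the radiative lifetime, and fields for
which the fine structure could not be ignored. The symmetry (\ref{sym}),
however, holds for every $M$ and $\theta_0$. The appearance of Kramers
doublets in every other manifold can therefore be looked for with short
pulse sequences.

\end{document}
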